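\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\keven}{$k$-\textsc{EvenSet}\xspace}
\newcommand{\kvec}{$k$-\textsc{VectorSum}\xspace}

\title{On Reducing $k$-\textsc{VectorSum} to \textsc{EvenSet} in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, Gadekar, Ghoshal and Saket proved that finding a $k$-sparse solution to an affine system over $\F_2$ in $n$ variables (\kvec) reduces, in deterministic polynomial time, to finding a nonzero $O((k\log n)^2)$-sparse solution to a homogeneous system (\textsc{EvenSet}). We prove this theorem from scratch in about a page, using only polynomial interpolation and Hoeffding's inequality. The unknown of our homogeneous system is a single symmetric matrix whose rows lie in a concatenated Reed--Solomon code, and every sparse solution is forced to have rank one. The proof also gives a constant gap between the YES and NO cases.

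The same reduction, run with a BCH code and analyzed with Weil's bound, removes the logarithm: the parameter becomes $144(k+1)^2$ and the running time stays polynomial for all $k$.
\end{abstract}

\section{Introduction}

How hard is it to tell whether a few columns of a binary matrix add up to zero? A coding theorist will recognize the minimum distance problem, and a matroid theorist the search for a short circuit. The problem has been much more resistant to hardness proofs than its affine version, in which the columns must add up to a given target. Writing the target as an extra column does not connect the two, because a short dependency need not use that column. This paper gives a short way around that obstacle.

We write $\wt(\cdot)$ for the number of nonzero entries of a vector or matrix, and call ${\bf x}$ \emph{$k$-sparse} when $\wt({\bf x})\le k$. The two problems are as follows.

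\begin{definition}
\kvec: The input is ${\bf M}\in\F_2^{m\times n}$, ${\bf t}\in\F_2^m$ and a parameter $k\ge1$. The answer is YES when ${\bf Mx}={\bf t}$ has a $k$-sparse solution.
\end{definition}

\begin{definition}
\keven: The input is ${\bf M}\in\F_2^{m\times n}$ and a parameter $k\ge1$. The answer is YES when ${\bf Mx}={\bf 0}$ has a nonzero $k$-sparse solution.
\end{definition}

\noindent\emph{Remark}: Without loss of generality, $n\ge2$ and $k\le n$ throughout.

\medskip
Downey, Fellows, Vardy and Whittle~\cite{DFVW99} proved \kvec to be W[1]-hard and left \keven open. Bhattacharyya, Gadekar, Ghoshal and Saket~\cite{BGGS15} obtained lower bounds for \keven from a polynomial time reduction that turns the parameter $k$ of \kvec into $O((k\log n)^2)$. That reduction is our subject.

When $k$ is not treated as a parameter, \textsc{EvenSet} is NP-hard by a theorem of Vardy~\cite{Var97}. Hardness of approximation was proved with randomized reductions by Dumer, Micciancio and Sudan~\cite{DMS03}, and with deterministic ones by Cheng and Wan~\cite{CW12}. Austrin and Khot~\cite{AK14} and Micciancio~\cite{Mic14} gave simpler proofs based on tensor codes. Bhattiprolu, Guruswami and Ren~\cite{BGR25}, building on Bhattiprolu and Lee~\cite{BL24}, reduced this approach to a test for rank one, which we use as well. Their threshold is polynomial in the size of the instance, so their reduction does not bound the parameter.

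In the parameterized setting, W[1]-hardness of \keven was first shown under randomized reductions~\cite{BBE21,BCGR23}. Two deterministic proofs are now known. Guruswami and Ren~\cite{GR26} use Reed--Muller codes, and their output parameter is exponential in $k$.\footnote{We know~\cite{GR26} only through its description in~\cite{HLLO26}, and cannot exclude an overlap in technique.} Hirahara, Lin, Liu and Ogitsuka~\cite{HLLO26} start from a gap problem and keep the parameter linear, using curves over finite fields and time $f(k)\cdot\poly(m,n)$. These results settle fixed parameter intractability. However, neither gives polynomial time and parameter $O((k\log n)^2)$ for all $k$, and we know of no earlier proof of that statement other than the one in~\cite{BGGS15}.

\subsection{Our Results}

\subsubsection*{A short proof of the reduction}
We prove the main theorem of~\cite{BGGS15} in its stronger, polynomial time form (Theorem~4.1 there, which implies their Theorem~1.4). The gap in the NO case comes at no extra cost.

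\begin{theorem}[Hardness of \keven]\label{thm:main}
A deterministic $\poly(m,n)$ time algorithm maps every instance $({\bf M},{\bf t})$ of \kvec, with ${\bf M}\in\F_2^{m\times n}$, to a binary matrix ${\bf M}'$ and an integer $k'=O((k\log n)^2)$ such that:

\smallskip\noindent
\textnormal{YES Case.} If ${\bf Mx}={\bf t}$ has a $k$-sparse solution, then ${\bf M}'{\bf y}={\bf 0}$ has a nonzero $k'$-sparse solution.

\smallskip\noindent
\textnormal{NO Case.} Otherwise, every nonzero solution of ${\bf M}'{\bf y}={\bf 0}$ has weight at least $\frac{25}{24}k'$.

\smallskip\noindent
In particular, both dimensions of ${\bf M}'$ are bounded by fixed polynomials in $m$ and $n$.
\end{theorem}

The lower bounds that~\cite{BGGS15} derive from their reduction use only its statement, so they follow from Theorem~\ref{thm:main} unchanged.

\subsubsection*{Removing the logarithm}
Changing the code, and nothing else, gives a stronger bound at the price of citing Weil's theorem.

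\begin{theorem}\label{thm:quad}
Theorem~\ref{thm:main} holds with $k'=144(k+1)^2$.
\end{theorem}

Together with~\cite{DFVW99}, this gives another deterministic proof that \keven is W[1]-hard. To our knowledge, it is the first deterministic reduction from \kvec to \textsc{EvenSet} with both polynomial running time and a parameter polynomial in $k$ alone.

\subsection{Our Techniques}

We start from the rank test of~\cite{AK14,BGR25}. Suppose that the rows of a nonzero symmetric matrix ${\bf Y}$ lie in a binary code of distance $d$. Then either ${\bf Y}={\bf u}{\bf u}^{\sf T}$ for a codeword ${\bf u}$, or $\wt({\bf Y})\ge\frac32d^2$. Below this weight, linear equations in ${\bf Y}$ therefore act as quadratic equations in ${\bf u}$.

In~\cite{BGR25}, \emph{every} nonzero codeword has weight close to $d$, which forces $d$ to grow linearly with the number of variables. We observe that only the codewords carrying a \emph{sparse} witness need to be light. A Reed--Solomon code with $O(k)$ check symbols has this property by interpolation. Writing each symbol with $O(\log n)$ balanced bits gives a binary code with $d=O(k\log n)$. This code plays the part of the $O(k\log n)$-bit sketch in~\cite{BGGS15}. Prescribing a sparse vector on selected coordinates also occurs in~\cite{HLLO26}. There the completion must be lighter than the distance of the code, whereas ours may be $20\%$ heavier, which makes it easy to find.

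The second simplification is that we never read the sparsity of the witness from the weight of the output. The proof in~\cite{BGGS15} does so, and must distinguish $k$ from $k+1$ by exact counting. For this it uses four indicator variables for each pair of sketch coordinates, a tuned number of copies of the witness, and a three-case weight analysis. We express the sparsity by quadratic equations. Weight is then used only to force rank one, and the indicators, the copies and the case analysis are no longer needed.

\medskip\noindent
{\bf Organization of the paper.} The entire proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:codes} and~\ref{sec:red}. Section~\ref{sec:quad} proves Theorem~\ref{thm:quad}. Appendix~\ref{app:rm} records a short argument for the weaker statement in which FPT time is allowed.

\section{Preliminaries}

\subsection{Parameterized Complexity}
An algorithm runs in \emph{FPT time} if it takes $f(k)$ times a polynomial in the input length, for a computable $f$. The W[1]-hardness of a problem carries over along FPT time reductions whose output parameter is bounded by a computable function of $k$. Our proofs use nothing further from this theory.

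\subsection{Coding Theoretic Tools}\label{sec:codes}

The reduction needs a code in which sparse patterns extend to words of nearly minimum weight.

\begin{definition}\label{def:ext}
An \emph{$(N,\kappa,w)$-extension code} is a linear code $\cU\subseteq\F_2^\Omega$, given by a parity check matrix, with a set $A\subseteq\Omega$ of $N$ marked coordinates such that:
\begin{enumerate}
\item[(a)] every nonzero word of $\cU$ has weight at least $5w/6$;
\item[(b)] every $\kappa$-sparse vector in $\F_2^A$ is the restriction to $A$ of a word of $\cU$ of weight at most $w$.
\end{enumerate}
\end{definition}

We build one by Forney's concatenation~\cite{For66}, with a Gilbert--Varshamov inner code.

\begin{lemma}\label{lem:code}
For $N\ge2$ and $1\le\kappa\le N$, an $(N,\kappa,w)$-extension code with integer $w=O(\kappa\log N)$ can be constructed deterministically in $\poly(N)$ time.
\end{lemma}

\begin{proof}
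Let $q=2^s$ be the least power of two with $q\ge12N$, and let $\ell=42s$. We first find an $\F_2$-linear map $E:\F_q\to\F_2^{21\ell}$ with
\[
10\ell\le\wt(E(c))\le11\ell\qquad\text{for all }c\ne0 .
\]
Choose the images of the $s$ basis vectors one at a time. Each choice determines at most $2^{s-1}$ new values of $E$. If the choice is uniformly random, then so is each new value, and by Hoeffding's inequality its weight is out of range with probability at most $2e^{-\ell/42}=2e^{-s}$. Since $2^se^{-s}<1$, a good choice exists. We find it by trying all $2^{21\ell}=\poly(N)$ candidates.\footnote{The search keeps the proof self-contained, but its exponent is large. Using the explicit balanced codes of~\cite{ABNNR92} avoids it.}

Fix distinct $a_1,\dots,a_{N+11\kappa}\in\F_q$, and define the binary linear code
\[
\cU=\bigl\{\bigl(E(f(a_1)),\dots,E(f(a_{N+11\kappa}))\bigr)\;:\;f\in\F_q[X],\ \deg f<N\bigr\}.
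\]
Its parity check matrix is found by Gaussian elimination. Pick a position at which $E(1)$ is $1$, and mark that position in each of the first $N$ blocks. Set $w=132\kappa\ell$.

A nonzero $f$ has fewer than $N$ roots. It therefore gives at least $11\kappa$ nonzero blocks and weight at least $110\kappa\ell=5w/6$, which is (a). Given a $\kappa$-sparse ${\bf v}\in\{0,1\}^N$, interpolate $f$ with $f(a_i)=v_i$ for $i\le N$. The resulting word reads ${\bf v}$ on the marked coordinates. It has at most $12\kappa$ nonzero blocks, so its weight is at most $12\kappa\cdot11\ell=w$, which is (b).
\end{proof}

The rank test below is implicit in~\cite{AK14} and explicit in~\cite{BGR25}. We include its proof.

\begin{lemma}\label{lem:rank}
Let $\cU$ be a binary linear code whose nonzero words have weight at least $d$. Let ${\bf Y}\ne{\bf 0}$ be a symmetric matrix with rows in $\cU$ and $\wt({\bf Y})<\frac32d^2$. Then ${\bf Y}={\bf u}{\bf u}^{\sf T}$ for some nonzero ${\bf u}\in\cU$.
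\end{lemma}

\begin{proof}
Suppose that ${\bf Y}$ has two different nonzero rows ${\bf u},{\bf v}$. The union of their supports has size $\frac12(\wt({\bf u})+\wt({\bf v})+\wt({\bf u}+{\bf v}))\ge\frac32d$. Each column indexed by this union is a nonzero word of $\cU$, so $\wt({\bf Y})\ge\frac32d^2$, a contradiction. Hence all nonzero rows equal one word ${\bf u}$. By symmetry, row $\alpha$ is nonzero exactly when column $\alpha$ is, that is, when $u_\alpha=1$.
\end{proof}

\section{The Reduction to \textsc{EvenSet}}\label{sec:red}

Theorem~\ref{thm:main} follows, with $k'=w^2$, from the next proposition and Lemma~\ref{lem:code} with $N=kn+1$ and $\kappa=k+1$.

\begin{proposition}\label{prop:red}
Given an instance $({\bf M},{\bf t})$ of \kvec and a $(kn+1,k+1,w)$-extension code, one can write down in polynomial time a homogeneous linear system over $\F_2$ with the following property. For a YES instance it has a nonzero solution of weight at most $w^2$. For a NO instance all its nonzero solutions have weight at least $\frac{25}{24}w^2$.
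\end{proposition}

\subsection{Reduction Overview}
Let $\cU\subseteq\F_2^\Omega$ be the code, and let ${\bf M}_1,\dots,{\bf M}_n$ be the columns of ${\bf M}$. Name the marked coordinates $0$ and $(j,i)$, for $j\in[k]$ and $i\in[n]$. The intended solution is ${\bf u}{\bf u}^{\sf T}$ for a word ${\bf u}\in\cU$. Here $u_0=1$ says that the target is used, and $u_{(j,i)}=1$ says that the $j$th chosen column is ${\bf M}_i$.

\subsection{Constraints}
The variables are the entries of a matrix ${\bf Y}\in\F_2^{\Omega\times\Omega}$. We require that
\begin{align}
&{\bf Y}={\bf Y}^{\sf T}\text{ and every row of ${\bf Y}$ lies in }\cU,\label{eq:code}\\
&Y_{\alpha,\alpha}=Y_{0,\alpha}&&\text{for all }\alpha\in\Omega,\label{eq:diag}\\
&Y_{(j,i),(j,i')}=0&&\text{for all }j\in[k]\text{ and }i\ne i',\label{eq:one}\\
&\textstyle\sum_{j,i}Y_{0,(j,i)}\,{\bf M}_i=Y_{0,0}\,{\bf t}.\label{eq:sum}
\end{align}
These are $O(|\Omega|^2+m)$ homogeneous linear equations in $|\Omega|^2$ variables, and ${\bf M}'$ is their coefficient matrix.

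\subsection{Completeness}
Let ${\bf t}={\bf M}_{i_1}+\dots+{\bf M}_{i_r}$ with $r\le k$. By property (b), some ${\bf u}\in\cU$ of weight at most $w$ equals $1$ at $0,(1,i_1),\dots,(r,i_r)$ and equals $0$ at all other marked coordinates. Then ${\bf Y}={\bf u}{\bf u}^{\sf T}$ is nonzero, has weight at most $w^2$, and satisfies \eqref{eq:code}--\eqref{eq:sum}.

\subsection{Soundness}
Let ${\bf Y}$ be a nonzero solution of weight less than $\frac{25}{24}w^2=\frac32(5w/6)^2$. By \eqref{eq:code}, property (a) and Lemma~\ref{lem:rank}, we have ${\bf Y}={\bf u}{\bf u}^{\sf T}$ with ${\bf u}\ne{\bf 0}$. Equation~\eqref{eq:diag} now reads $u_\alpha=u_0u_\alpha$ for all $\alpha$, so $u_0=1$. By \eqref{eq:one}, each $j$ has at most one $i$ with $u_{(j,i)}=1$. Thus \eqref{eq:sum} writes ${\bf t}$ as a sum of at most $k$ columns of ${\bf M}$. Cancelling repeated columns in pairs gives a $k$-sparse solution of ${\bf Mx}={\bf t}$.

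This proves Proposition~\ref{prop:red} and Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:quad}}\label{sec:quad}

By Proposition~\ref{prop:red}, it suffices to construct an extension code with $w=12\kappa$. We use the following estimate, in which $\Tr$ is the trace from $\F_q$ to $\F_2$.

\begin{theorem}[Weil; see {\cite[Theorem 5.38]{LN97}}]\label{thm:weil}
If $q$ is a power of two and $f\in\F_q[X]$ has odd degree $D$, then $\bigl|\sum_{\alpha\in\F_q}(-1)^{\Tr f(\alpha)}\bigr|\le(D-1)\sqrt q$.
\end{theorem}

The argument below is the classical character sum bound on the covering radius of BCH codes~\cite{Hel85}. Cheng and Wan~\cite{CW12} also use Weil's bound in their reduction to minimum distance.

\begin{lemma}
For $1\le\kappa\le N$, an $(N,\kappa,12\kappa)$-extension code can be constructed deterministically in $\poly(N)$ time.
\end{lemma}

\begin{proof}
Let $h=5\kappa$, and let $q$ be the least power of two with $q\ge(N+1)^2$ and $q\ge(4h)^{22}$. Put $\varphi(\alpha)=(\alpha,\alpha^3,\dots,\alpha^{2h-1})\in\F_q^h$, and take the BCH code
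\[
\cU=\Bigl\{{\bf u}\in\F_2^{\F_q^*}\;:\;\sum_\alpha u_\alpha\varphi(\alpha)={\bf 0}\Bigr\}.
\]
Mark any set $A\subseteq\F_q^*$ of size $N$, and let $B=\F_q^*\setminus A$. Note that $|B|\ge q-\sqrt q\ge q/2$.

By repeated squaring, a codeword satisfies $\sum_\alpha u_\alpha\alpha^j=0$ for all $1\le j\le2h$. The Vandermonde determinant then shows that nonzero codewords have weight more than $2h=10\kappa$, which is (a).

For (b), let ${\bf c}\in\F_q^h$ be nonzero. The polynomial $\langle{\bf c},\varphi(X)\rangle$ has odd degree less than $2h$. By Theorem~\ref{thm:weil}, its bias $\beta_{\bf c}=\frac1{|B|}\sum_{\alpha\in B}(-1)^{\Tr\langle{\bf c},\varphi(\alpha)\rangle}$ satisfies
\[
|\beta_{\bf c}|\le\frac{(2h-2)\sqrt q+N+1}{q/2}\le\frac{4h}{\sqrt q}\le q^{-5/11}.
\]
Hence $|\beta_{\bf c}|^{11\kappa}\le q^{-h}$. Draw $\alpha_1,\dots,\alpha_{11\kappa}$ independently and uniformly from $B$. For every $\sigma\in\F_q^h$, Fourier inversion gives
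\[
\Pr\Bigl[\sum_i\varphi(\alpha_i)=\sigma\Bigr]
=q^{-h}\sum_{{\bf c}\in\F_q^h}(-1)^{\Tr\langle{\bf c},\sigma\rangle}\beta_{\bf c}^{11\kappa}
\ge q^{-h}\bigl(1-(q^h-1)q^{-h}\bigr)>0,
\]
where $\beta_{\bf 0}=1$. Given a $\kappa$-sparse ${\bf v}\in\F_2^A$, take $\sigma=\sum_{\alpha\in A}v_\alpha\varphi(\alpha)$ and fix $\alpha_i\in B$ with $\sum_i\varphi(\alpha_i)=\sigma$. Adding the unit vectors at the $\alpha_i$ to ${\bf v}$ yields a codeword of weight at most $12\kappa$ that agrees with ${\bf v}$ on $A$.
\end{proof}

\begin{thebibliography}{ABNNR92}

\bibitem[ABNNR92]{ABNNR92} N. Alon, J. Bruck, J. Naor, M. Naor and R. Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans. Inform. Theory}, 38(2), 1992.

\bibitem[AK14]{AK14} P. Austrin and S. Khot. A simple deterministic reduction for the gap minimum distance of code problem. \emph{IEEE Trans. Inform. Theory}, 60(10), 2014.

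\bibitem[BBE+21]{BBE21} A. Bhattacharyya, \'E. Bonnet, L. Egri, S. Ghoshal, Karthik C. S., B. Lin, P. Manurangsi and D. Marx. Parameterized intractability of Even Set and Shortest Vector Problem. \emph{J. ACM}, 68(3), 2021.

\bibitem[BCGR23]{BCGR23} H. Bennett, M. Cheraghchi, V. Guruswami and J. Ribeiro. Parameterized inapproximability of the minimum distance problem over all fields and the shortest vector problem in all $\ell_p$ norms. In \emph{STOC}, 2023.

\bibitem[BGGS15]{BGGS15} A. Bhattacharyya, A. Gadekar, S. Ghoshal and R. Saket. On the hardness of learning sparse parities. arXiv:1511.08270, 2015.

\bibitem[BGR25]{BGR25} V. Bhattiprolu, V. Guruswami and X. Ren. PCP-free APX-hardness of nearest codeword and minimum distance. arXiv:2503.11131, 2025.

\bibitem[BL24]{BL24} V. Bhattiprolu and E. Lee. Inapproximability of sparsest vector in a real subspace. Preprint, 2024.

\bibitem[CW12]{CW12} Q. Cheng and D. Wan. A deterministic reduction for the gap minimum distance problem. \emph{IEEE Trans. Inform. Theory}, 58(11), 2012.

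\bibitem[DFVW99]{DFVW99} R. Downey, M. Fellows, A. Vardy and G. Whittle. The parametrized complexity of some fundamental problems in coding theory. \emph{SIAM J. Comput.}, 29(2), 1999.

\bibitem[DMS03]{DMS03} I. Dumer, D. Micciancio and M. Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory}, 49(1), 2003.

\bibitem[For66]{For66} G. D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem[GR26]{GR26} V. Guruswami and X. Ren. Report in the Electronic Colloquium on Computational Complexity, 2026. Cited from~\cite{HLLO26}.

\bibitem[Hel85]{Hel85} T. Helleseth. On the covering radius of cyclic linear codes and arithmetic codes. \emph{Discrete Appl. Math.}, 11, 1985.

\bibitem[HLLO26]{HLLO26} S. Hirahara, B. Lin, Y. Liu and K. Ogitsuka. Deterministic parameterized inapproximability of the shortest vector and minimum distance problems. arXiv:2611.26273, 2026.

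\bibitem[LN97]{LN97} R. Lidl and H. Niederreiter. \emph{Finite Fields}. Cambridge University Press, second edition, 1997.

\bibitem[Mic14]{Mic14} D. Micciancio. Locally dense codes. In \emph{CCC}, 2014.

\bibitem[Var97]{Var97} A. Vardy. The intractability of computing the minimum distance of a code. \emph{IEEE Trans. Inform. Theory}, 43(6), 1997.

\end{thebibliography}

\appendix

\section{A direct reduction when FPT time is allowed}\label{app:rm}

If FPT time is acceptable, even the rank test can be dropped, by using a punctured Reed--Muller code. Reed--Muller codes were used for this problem earlier, in~\cite{GR26}. The argument below may coincide with theirs, and we claim no priority for it.

\begin{proposition}
\kvec reduces to $(2^k-1)$-\textsc{EvenSet} in deterministic time $\poly(2^k,m,n)$.
\end{proposition}

\begin{proof}
Append at least one zero column to ${\bf M}$ so that its columns ${\bf M}_v$ are indexed by $v\in\F_2^s$, with $2^s\le2n$. Let $e_1,\dots,e_k$ be the standard basis of $\F_2^k$. The unknown is the indicator vector of a set $Z$ of points $(g,v)\in\F_2^k\times\F_2^s$ with $g\ne0$. We require that every multilinear monomial of degree between $1$ and $k-1$ sums to zero over $Z$, and that
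\begin{equation}\label{eq:rm}
\sum_{j\in[k]}\ \sum_{v:\,(e_j,v)\in Z}{\bf M}_v=|Z|\cdot{\bf t}.
\end{equation}
These conditions are homogeneous and linear over $\F_2$.

\smallskip\noindent
{\bf YES Case.} Write ${\bf t}=\sum_{j=1}^k{\bf M}_{v_j}$, using the zero column if necessary, and take $Z=\{(g,\sum_jg_jv_j):g\ne0\}$. This set has size $2^k-1$ and satisfies \eqref{eq:rm}. The monomial conditions hold because the monomials vanish at the origin and a polynomial of degree less than $k$ sums to zero over $\F_2^k$.

\smallskip\noindent
{\bf NO Case.} Suppose that $Z$ is a solution with $0<|Z|<2^k$. Form $Z'$ from $Z$ by adding the origin if $|Z|$ is odd. Then every polynomial of degree less than $k$ sums to zero over $Z'$. If $|Z'|<2^k$, repeatedly split $Z'$ by a nonconstant coordinate and keep the smaller part. This isolates one point within $k-1$ steps, and so gives such a polynomial with sum $1$, which is impossible. Hence $|Z|=2^k-1$ and the origin lies in $Z'$.

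For each $g\ne0$, the indicator of $\{0,g\}\times\F_2^s$ has degree $k-1$, so $Z$ contains a point with first component $g$. By counting, it contains exactly one. Then \eqref{eq:rm} writes ${\bf t}$ as a sum of $k$ columns, a contradiction.
\end{proof}

This implies the FPT form of the theorem, \cite[Theorem 1.4]{BGGS15}. Apply the proposition when $2^k\le(k\log n)^2$. Otherwise $n$ is bounded by a function of $k$, and the instance can be solved by exhaustive search. That search is not polynomial for large $k$, which is why Theorem~\ref{thm:main} needs the proof in Section~\ref{sec:red}.

\end{document}
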